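# The Kaplan–Yorke equality for bi-directionally coupled baker's maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröger and Hunt determined when uni-directional coupling of two skinny baker's maps makes the information dimension equal to the Lyapunov dimension. They conjectured that prevalent bi-directional coupling always does. We prove this conjecture: for a prevalent pair of $C^1$ coupling functions, every ergodic physical measure is exact dimensional, and its dimension is the Lyapunov dimension. The coupling may be arbitrarily strong. No contraction, invertibility, domination or hyperbolicity is assumed.

## 1 Introduction

The Kaplan–Yorke conjecture [KY, FKYY] predicts that the information dimension $D_1$ of a physical measure of a typical system equals its Lyapunov dimension $D_L$. Classical positive results concern SRB measures on surfaces [Yo], random diffeomorphisms [LY1] and certain linear skew products [AY, KMY]. Products of independent systems usually violate the equality. To see whether coupling repairs it, Gröger and Hunt [GH] considered

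$$
\begin{aligned}
x_{n+1}&=2x_n \bmod 1, & y_{n+1}&=\alpha y_n+(1-\alpha)\lfloor 2x_n\rfloor+f(z_n,w_n),\\
z_{n+1}&=2z_n \bmod 1, & w_{n+1}&=\beta w_n+(1-\beta)\lfloor 2z_n\rfloor+g(x_n,y_n),
\end{aligned}\tag{1}
$$

with $0<\alpha,\beta<\frac12$ and $f,g\in C^1_b$. Their main theorem treats $f=0$. The equality then fails for all $g$ if $\alpha>\beta$, holds for all $g$ if $\alpha=\beta$, and holds for prevalent $g$ if $\alpha<\beta$. They conjectured that it holds for prevalent pairs $(f,g)$, with the understanding that only systems having a physical measure are concerned. We prove this, for a larger range of $\alpha,\beta$ and in every smoothness class.

**Theorem 1.1.** *Let $0<\alpha,\beta<1$ and $r\in\{1,2,\dots,\infty\}$. For a prevalent set of $(f,g)\in C^r_b\times C^r_b$, every ergodic physical measure $\mu$ of (1) is exact dimensional, and*
$$d(\mu)=D_1(\mu)=D_L(\mu).$$

Existence of the measure is automatic on an open set containing all uni-directional couplings.

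**Corollary 1.2.** *If $\|\partial_wf\|_\infty\|\partial_yg\|_\infty<(1-\alpha)(1-\beta)$, then (1) has a unique physical measure, which is ergodic and attracts Lebesgue almost every point. It satisfies $D_1=D_L$ for all such pairs outside a shy set.*

Three later works are close to this problem.

- Galli, Passaglia and Ulliana [GPU] prove the dimension formula for $(x,y)\mapsto(\ell x,Ay+\phi(x))$, with a constant contracting matrix $A$ and almost every sufficiently smooth $\phi$.
- Feng and Simon [FS2] treat contracting $C^1$ iterated function systems under a transversality condition. They verify it for dominated triangular systems, conformal systems and their products.
- Li, Pan, Tong and Xu [LPTX] treat Bernoulli measures of planar $C^r$ systems, $r>1$, under separation, domination and irreducibility assumptions. They also obtain generic formulas for attractors and repellers.

None of these covers (1). Its fibre maps are nonlinear and merely $C^1$, and they may overlap, fold or expand. Moreover, there is no coding under which the physical measure is independent of $(f,g)$.

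We use a random perturbation with infinitely many levels. Along a typical base orbit each level acts as independent noise for a long but finite time, and we pass from one level to the next by induction. Localized perturbations along non-recurrent orbits go back to Tsujii [Ts1, Ts2]. The energy estimate follows Falconer [Fa1] and Jordan, Pollicott and Simon [JPS]. That noise prevents a loss of Lyapunov exponents is an idea of Ledrappier and Young [LY2]. The upper bound is a classical covering argument [Le, FS1].

Section 2 collects definitions and tools, Section 3 contains the proofs, and Section 4 discusses the scope of the result.

## 2 Preliminaries

Let $C^r_b$ be the space of functions on $(0,1)\times\mathbb R$ with bounded continuous derivatives of orders $0,\dots,r$, extended continuously to the boundary. Write $q=(\theta,p)$ with $\theta=(x,z)\in\Theta=[0,1)^2$ and $p=(y,w)$. Then (1) is a skew product
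$$F(\theta,p)=(T\theta,\Phi_\theta(p)).$$
Orbits are written $q_t=(\theta_t,p_t)$, and $D\Phi^n$ is the fibre derivative of $F^n$. Two-sided base orbits carry the natural extension of Lebesgue measure.

**Definition 2.1.** The *basin* of an invariant probability measure $\mu$ is the set of points whose empirical measures converge weakly to $\mu$. The measure is *physical* if its basin has positive Lebesgue measure.

**Definition 2.2.** Let $\mu$ be ergodic with Lyapunov exponents $\chi_1\ge\dots\ge\chi_4\ge-\infty$, and let $j$ be maximal with $\chi_1+\dots+\chi_j\ge0$. Then $D_L=j+(\chi_1+\dots+\chi_j)/|\chi_{j+1}|$ if $j<4$, and $D_L=4$ if $j=4$.

**Definition 2.3.** The lower and upper limits of $\log\mu(B(q,\rho))/\log\rho$ as $\rho\to0$ are denoted by $\underline d(\mu,q)$ and $\overline d(\mu,q)$. If both equal a constant $d(\mu)$ almost everywhere, $\mu$ is *exact dimensional*. The *information dimension* is $D_1=\lim_{\rho\to0}\int\log\mu(B(q,\rho))\,d\mu(q)/\log\rho$.

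A compactly supported exact dimensional measure has $D_1=d$ [Yo]. At almost every point of a compact set, $\overline d$ is at most the upper box-counting dimension of that set [Fa2].

**Definition 2.4** ([HSY])**.** A subset of a completely metrizable topological vector space is *shy* if it lies in a Borel set all of whose translates are null for some compactly supported probability measure. Complements of shy sets are *prevalent*.

For a $2\times2$ matrix $A$ with singular values $s_1\ge s_2$, put $\phi^s(A)=s_1^s$ for $0\le s\le1$ and $\phi^s(A)=s_1s_2^{s-1}$ for $1<s\le2$. This function is submultiplicative. For $s\in(0,2)\setminus\{1\}$ and $\phi^s(A)>0$, [Fa1, Lemma 2.2] gives
$$\int_{|v|=1}|Av|^{-s}\,dv\le C_s/\phi^s(A).\tag{2}$$

We use two concentration inequalities [Mc].

- *Azuma:* a sum of $m$ martingale differences bounded by $1$ exceeds $t$ with probability at most $e^{-t^2/2m}$.
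- *McDiarmid:* if a function of independent variables changes by at most $c_\iota$ when variable $\iota$ changes, then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum c_\iota^2)$.

## 3 Proofs

**Lemma 3.1.** *An ergodic physical measure $\mu$ has compact support and projects to Lebesgue measure on $\Theta$. In particular $\underline d\ge2$ almost everywhere. If $0<s<D_L-2$, then*
$$\chi(s):=\lim_{n\to\infty}\tfrac1n\log\phi^s(D\Phi^n)>-\log4\quad\text{almost everywhere.}$$

*Proof.* All orbits enter a fixed bounded set, and almost every base orbit is equidistributed. The derivative of $F$ is bounded and block triangular, so the exponents are $\log2$, $\log2$ and those of $D\Phi$. Hence
$$D_L=2+\sup\{s\in[0,2]:\chi(s)\ge-\log4\}.$$
The strict inequality follows because $\chi$ is concave and $\chi(0)=0$. ∎

### The perturbation

Put
$$n_k=2^{5^k},\qquad \sigma_k=2^{-25^k},\qquad \varepsilon_k=n_k^{-500}.$$
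Thus $n_{k+1}=n_k^5$ and $\log_2(1/\sigma_k)=(\log_2n_k)^2$.

A *site of level $k$* is a dyadic interval $\iota$ of length $\varepsilon_k$ on the $x$-axis or the $z$-axis. Its *core* is obtained by removing an interval of length $\varepsilon_k^2$ at each end. Choose smooth functions $0\le e_\iota\le1$, supported in the interior of $\iota$ and equal to $1$ on the core, with $i$-th derivatives $O(\varepsilon_k^{-2i})$. Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi(w)=w$ on $[-1,1]$.

Given $f_0,g_0\in C^1_b$, define
$$
\begin{aligned}
f&=f_0+\sum_{k\ge1}\sum_\iota e_\iota(z)\bigl(a_\iota+a'_\iota\,k\psi(w/k)\bigr),\\
g&=g_0+\sum_{k\ge1}\sum_\iota e_\iota(x)\bigl(b_\iota+b'_\iota\,k\psi(y/k)\bigr),
\end{aligned}\tag{3}
$$
where $\iota$ runs over the sites of level $k$ on the relevant axis. The *offsets* $a_\iota,b_\iota$ and *slopes* $a'_\iota,b'_\iota$ are independent and uniform on $[-\sigma_k,\sigma_k]$. Level $k$ has $C^r$ norm $O(k\sigma_k\varepsilon_k^{-2r})$ for every finite $r$. So the law of the perturbation has compact support in $C_b^\infty\times C_b^\infty$.

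We will show that, for every $(f_0,g_0)$, the conclusion of Theorem 1.1 holds almost surely.

Fix an integer $R$ so large that every possible $\Phi_\theta$ maps $K^+=[-R-1,R+1]^2$ into $[-R+1,R-1]^2$. Put $K=[-R,R)^2$ and $X=\Theta\times K$. Since $R$ can be arbitrarily large, it suffices to treat measures whose basin meets $X$ in positive measure. We condition on the levels $k\le R$ and absorb them into $f_0,g_0$. The remaining perturbation is affine in $p$ on $K^+$.

Below, $C$ denotes constants depending only on $\alpha,\beta,f_0,g_0,R$ and an exponent $s$. All levels are assumed large in terms of these data. We write $\mathbb P_k,\mathbb E_k$ for probability and expectation *conditional on all levels below $k$*.

A base orbit is *$k$-generic* on a time interval $I$ if the points $x_t$, $t\in I$, lie in the cores of pairwise different sites of level $k$, and likewise the points $z_t$. This fails on a set of measure at most $C|I|^2\varepsilon_k$. For a $k$-generic orbit, the maps $\Phi_{\theta_t}$, $t\in I$, are independent under $\mathbb P_k$. Each has the form
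$$\Phi^0(y,w)+(a+a'w,\ b+b'y),\tag{4}$$
with $a,a',b,b'$ independent, uniform on $[-\sigma_k,\sigma_k]$ and independent of $\Phi^0$.

### Comparison with a Markov chain

We first bound all physical measures in terms of a noisy system. Let $\mathcal Q_j$ be the family of dyadic cubes of side $2^{-j}$ in $X$. Put $\ell_k=10\cdot25^k$, so that $2^{-\ell_k}=\sigma_k^{10}$.

Define a Markov chain $U_k$ on $\mathcal Q_{\ell_k}$ as follows. From a cube with centre $(\bar\theta,\bar y,\bar w)$, shift the binary digits of the base square and append two fair digits. The new fibre square is the one containing
$$\Phi^{<k}_{\bar\theta}(\bar y,\bar w)+(a+a'\bar w,\ b+b'\bar y).\tag{5}$$
Here $\Phi^{<k}$ uses only the levels below $k$, and $a,a',b,b'$ are fresh uniform variables on $[-\sigma_k,\sigma_k]$.

Let $\mathcal S_k$ consist of all unions of cubes of $\mathcal Q_j$, where $j$ is maximal with $\#\mathcal Q_j\le n_k$. Then $\#\mathcal S_k\le2^{n_k}$ and $\mathcal S_k\subset\mathcal S_{k+1}$. For $S\in\mathcal S_k$ put
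$$\pi_k(S)=\max_Q U_k^{\ell_k}(Q,S).$$

**Proposition 3.2.** *Almost surely, the following holds for all large $k$. For every $S\in\mathcal S_k$ and every physical measure $\mu$ with basin $\mathcal B$,*
$$\frac{\operatorname{Leb}(\mathcal B\cap X)}{\operatorname{Leb}(X)}\,\mu(\mathring S)\le\pi_k(S)+n_k^{-1/4}.$$

*Proof.* Let $N_I$ count the visits of an orbit to $S$ during $I$. If $\theta$ is $k$-generic on $[0,n_k)$, put
$$\nu_k(\theta,S)=\sup_{p_0\in K}\mathbb E_kN_{[0,n_k)}/n_k.$$
Otherwise put $\nu_k=1$.

*Step 1. We show that $\int\nu_k(\theta,S)\,d\theta\le\pi_k(S)+Cn_k^{-1/3}$.* Let $\tau=\pi_k(S)+2n_k^{-1/3}$. For generic $\theta$, the point $p_1$ has density at most $\sigma_k^{-2}$ by (4). Hence
$$\nu_k(\theta,S)\le\tau+\frac1{n_k}+\sigma_k^{-2}\int_K\mathbb P_k\bigl(N_{[1,n_k)}>\tau n_k\mid p_1=p\bigr)\,dp.\tag{6}$$

At each step replace $\Phi_{\theta_t}(p_t)$ by (5), evaluated at the centre of the cube containing $q_t$. Given the slopes and the higher levels, this translates a uniform law on a square of side $2\sigma_k$ by at most $C(2^{-\ell_k}+\sigma_{k+1})$. So the law of the path changes by at most $Cn_k\sigma_k^9\le\sigma_k^8$ in total variation.

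For uniformly distributed $\theta$, the cubes of the modified process form the chain $U_k$. Given its history up to time $t$, it lies in $S$ at time $t+\ell_k$ with probability at most $\pi_k(S)$. Apply Azuma's inequality on each residue class modulo $\ell_k$. The probability of more than $\tau n_k$ visits is then at most
$$\ell_k\exp(-n_k^{1/3}/4\ell_k)\le\sigma_k^8.$$
Integrating (6) proves the claim.

*Step 2. We pass to the next level.* Suppose $\theta$ is both $k$-generic and $(k+1)$-generic on $[0,n_{k+1})$. Let $\bar\nu(S)$ be the average of $\nu_k(T^{in_k}\theta,S)$ over $0\le i<n_k^4$. Let $\mathcal A(p,S)$ be the event that the orbit started from $p$ at time $n_k$ satisfies
$$N_{[n_k,n_{k+1})}>(\bar\nu(S)+1/n_k)\,n_{k+1}.$$
Azuma's inequality, applied to the blocks of length $n_k$, gives $\mathbb P_k(\mathcal A(p,S))\le e^{-n_k^2/2}$.

Under $\mathbb P_{k+1}$, the point $p_{n_k}$ has density at most $\sigma_{k+1}^{-2}$, whatever $p_0$ is. Thus for all $S\in\mathcal S_k$,
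$$\nu_{k+1}(\theta,S)\le\bar\nu(S)+\frac2{n_k}+\sigma_{k+1}^{-2}\sum_{S'\in\mathcal S_k}\int_K\mathbb P_{k+1}(\mathcal A(p,S'))\,dp.$$
The last term has expectation at most $C\sigma_{k+1}^{-2}2^{n_k}e^{-n_k^2/2}\le1/n_k$. The non-generic $\theta$ have measure less than $1/n_k$.

Integrate over $\theta$, and apply Markov's inequality and the Borel–Cantelli lemma. Almost surely, for all large $k$ and all $S\in\mathcal S_k$,
$$\int\nu_{k+1}(\theta,S)\,d\theta\le\int\nu_k(\theta,S)\,d\theta+n_k^{-1/2}.$$
Together with Step 1 this gives $\int\nu_i(\theta,S)\,d\theta\le\pi_k(S)+n_k^{-1/4}$ for all $i\ge k$.

*Step 3. We remove the conditional expectation.* Let $H_i$ be the Lebesgue average over $X$ of $N_{[0,n_i)}/n_i$. Then $\mathbb E_iH_i\le\int\nu_i\,d\theta$. By martingale convergence, almost surely,
$$\inf_{i'\ge i_0}H_{i'}=\lim_{i\to\infty}\mathbb E_i\Bigl[\inf_{i'\ge i_0}H_{i'}\Bigr]\le\liminf_{i\to\infty}\int\nu_i\,d\theta$$
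for all $i_0$ and all the countably many sets $S$. By weak convergence and Fatou's lemma, the left side of the asserted inequality is at most $\liminf H_i$. ∎

### Pairs of orbits

Fix $s\in(0,2)\setminus\{1\}$ and put $s'=1+s/2$. Consider two fibre orbits $p_t$ and $p_t+v_t$ over one base orbit, starting at distinct points of $K$ and $K^+$ respectively.

We say that $v$ has *scale* $u\in\mathbb Z$ if $2^{-u-1}<|v|\le2^{-u}$. Let $\lambda_u$ be normalized Lebesgue measure on the pairs $(p,v)$ with $p\in K$ and $v$ of scale $u$. Put $M_i=n_i^{20}$.

**Lemma 3.3.** *Suppose the base orbit is $i$-generic at the times involved.*

(i) $\mathbb E_i(|v_0|/|v_1|)^{s'}\le C\sigma_i^{-2}$.

(ii) *There is an event $\mathcal N$, determined by the first step, such that $\mathbb P_i(\mathcal N)\le2^{-M_i/2}$ and, for all $\Psi\ge0$,*
$$\mathbb E_i\bigl[(|v_0|/|v_2|)^s\Psi(p_2,v_2);\ \mathcal N^c\bigr]\le\sigma_i^{-7}\sum_u\int\Psi\,d\lambda_u.$$

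*Proof.* Write $v=(v^y,v^w)$ and $\sigma=\sigma_i$. By (4),
$$v_1=\bigl(\alpha v_0^y+(\bar f+a')v_0^w,\ \ \beta v_0^w+(\bar g+b')v_0^y\bigr),\tag{7}$$
where $\bar f,\bar g$ are bounded difference quotients of $\Phi^0$.

If $|v_0^w|\le c|v_0^y|$ for a small constant $c$, then $|v_1^y|\ge\alpha|v_0|/4$, and $v_1^w/|v_0|$ has density at most $C/\sigma$. The case $|v_0^y|\le c|v_0^w|$ is symmetric. In the remaining case $v_1/|v_0|$ has density at most $C\sigma^{-2}$. Always $|v_1|\le C|v_0|$. This proves (i), and also
$$\mathbb P_i\bigl(|v_1^yv_1^w|\le t|v_0|^2\bigr)\le C\sigma^{-2}t(1+|\log t|).$$

Let $\mathcal N$ be this event with $t=2^{-M_i}$. Given the first step, $(p_2,v_2)$ has density at most $\sigma^{-4}|v_1^yv_1^w|^{-1}$. So on $\mathcal N^c$ it has density at most $C\sigma^{-6}M_i^2|v_0|^{-2}$, supported in $|v_2|\le C|v_0|$. Split the integral according to the scale of $v_2$. Since $s<2$ and $CM_i^2\le1/\sigma$, we obtain (ii). ∎

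Fix a large level $k_0$ and put
$$L=n_{k_0},\qquad\gamma=L^{-1/8},\qquad\kappa=\sigma_{k_0}^{3L},\qquad\omega(q)=\kappa+\phi^s\bigl(D\Phi^{L-2}(q)\bigr).$$
For a number $\delta=2^{-u_0}\le1$, to be chosen in Lemma 3.5, define
$$W(t,t')=\Bigl(\frac{|v_t|}{|v_{t'}|}\Bigr)^s\prod_{\substack{t\le m<t'\\ m\equiv2\ (\mathrm{mod}\ L)}}\omega(q_m)\,\mathbf 1\{|v_m|\le\delta\},\qquad t'\in L\mathbb Z.$$
This weight compares the actual contraction of the pair with that predicted by the derivative.

On an $i$-generic interval of length at most $N$, Lemma 3.3(i) and the inequalities of Hölder and Markov give
$$\mathbb E_i[W;\mathcal A]\le\sigma_i^{-3N}\,\mathbb P_i(\mathcal A)^{1-s/s'},\qquad\mathbb P_i\bigl(\min_m|v_m|\le\rho|v_t|\bigr)\le\sigma_i^{-3N}\rho\tag{8}$$
for every event $\mathcal A$ and every $\rho\le1$.

A *$k$-block*, $k\ge k_0$, is an interval $J=[t,t+n_k)$ with $t\in n_k\mathbb Z$. Let $V_i(J,u)$ be the $\mathbb E_i$-expectation of $W(t+2,t+n_k)$, when the pair starts at time $t+2$ with law $\lambda_u$. It vanishes for $u<u_0$. Put
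$$Y(J)=\log\Bigl(1+\sup_uV_k(J,u)\Bigr)$$
if the base orbit is $k$-generic on $J$, and $Y(J)=0$ otherwise. This depends only on the base orbit and the levels below $k$.

**Lemma 3.4.** *Let the base orbit be $i$-generic on an $i$-block $I=[t,t')$. Partition $I$ into $k$-blocks $J$, where $k\in\{i-1,i\}$. Then both $V_i(I,u)$ and $\mathbb E_iW(t,t')$, for any initial pair of scale $u$, are at most*
$$1+\prod_J\Bigl(\sigma_i^{-7}\sum_{|e|\le2M_i}V_i(J,u+e)\Bigr).$$
*In particular, $\mathbb E_iW(t,t')\le\sigma_i^{-8}e^{Y(I)}$.*

*Proof.* Discard the event that the distance ever drops below $2^{-M_i}$ times its initial value. Also discard the events $\mathcal N$ of Lemma 3.3 at the beginnings of the blocks. By (8), the discarded part contributes at most $1$. On the rest, all scales stay within $2M_i$ of $u$.

Now condition successively, starting with the last block, and apply Lemma 3.3(ii) to the first two steps of each block. For $V_i(I,u)$, the first block simply contributes $V_i(J,u)$. ∎

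The next lemma is where we deal with the absence of a modulus of continuity for the derivatives.

**Lemma 3.5.**

(i) *One can choose $\delta$ so that $Y(J)\le C$ for all $k_0$-blocks, with $C$ independent of $k_0$.*

(ii) *For a $(k+1)$-block $I$, let $\Delta(I)=\bigl(Y(I)-\sum_JY(J)\bigr)^+$, where the sum runs over its $k$-blocks. Then*
$$\mathbb E\int\Delta(I)\,d\theta\le n_{k+1}n_k^{-1/2}.$$

*Proof.* (i) Take $J=[0,L)$ and $A=D\Phi^{L-2}(q_2)$. The summand $\kappa$ contributes at most $1$ to $V_{k_0}(J,u)$. By (8), so does the event $|v_L|\le\rho|v_2|$, for sufficiently small $\rho$.

On a generic orbit, $x_t$ and $z_t$ lie in a fixed compact subset of $(0,1)$. The derivatives of $f_0,g_0$ are uniformly continuous there, for $p\in K^+$. Thus we can choose $\delta$ so that $|v_2|\le\delta$ implies $|v_L-Av_2|\le\rho|v_2|$, for all values of the coefficients. Outside the discarded event we then have $|Av_2|\le2|v_L|$, and (2) finishes the proof.

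(ii) Write $n=n_k$, $\sigma=\sigma_{k+1}$, $M=M_{k+1}$ and $\eta=2^{-n^3}$. By (8), $Y(I)\le Cn^5\log^2n$. So base orbits that are not both $k$-generic and $(k+1)$-generic on $I$ contribute less than $1$. Fix an orbit that is.

*Claim.* There is a set $\mathcal U$ of at most $2^{3n^3}$ scales, independent of the random coefficients, such that every $u\ge u_0$ admits $u^*\in\mathcal U$ with
$$V_{k+1}(J,u+e)\le1+4V_{k+1}(J,u^*+e)\qquad\text{for all }J\text{ and }|e|\le2M.\tag{9}$$

To prove it, consider the $2n^5$ functions $\partial_wf_0(z_t,\cdot)$ and $\partial_yg_0(x_t,\cdot)$, $t\in I$, restricted to $[-R-1,R+1]$ and extended by zero. For such a function $\Psi$, the corresponding difference quotient with increment $\xi$ is
$$\Psi_\xi=\frac1\xi\int_0^\xi\Psi(\cdot+\xi')\,d\xi',\qquad\widehat{\Psi_\xi}(\zeta)=\frac{e^{i\xi\zeta}-1}{i\xi\zeta}\,\widehat\Psi(\zeta).$$
Give the integer $u$ the mass $\sum_\Psi\int_{2^u\le|\zeta|<2^{u+1}}|\widehat\Psi|^2$. The total mass is at most $Cn^5$. Hence $[u_0,\infty)\cap\mathbb Z$ splits into at most $Cn^5\eta^{-2}$ intervals, each a singleton or of mass at most $\eta^2$.

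Let $[u_1,u_2]$ be an interval of the second kind, possibly with $u_2=\infty$. If $|\xi|$ and $|\xi'|$ lie between $2^{-u_2}/\eta$ and $\eta2^{-u_1}$, then
$$\|\Psi_\xi-\Psi_{\xi'}\|_2\le C\eta.\tag{10}$$
Indeed, both multipliers are $1+O(\eta)$ for $|\zeta|<2^{u_1}$ and $O(\eta)$ for $|\zeta|\ge2^{u_2+1}$. The frequencies in between carry mass at most $\eta^2$.

Take $u,u'\in[u_1+2n^3,u_2-2n^3]$. Run two pairs through $J$ with the same maps and the same orbit $p_t$, starting with $2^uv=2^{u'}v'$. Put $\tilde v_t=2^uv_t$ and $\tilde v'_t=2^{u'}v'_t$. These vectors have norm at most $C^n\le1/\eta$. So all indicators in both weights equal $1$, and the factors $\omega$ agree.

Given $v_t$ and $v'_t$, the point $p_t$ has density at most $C\sigma^{-2}$. This is because the preceding offsets move $p_t$ but not the difference vectors. If the $w$-coordinates of $\tilde v_t$ and $\tilde v'_t$ both have modulus at least $\eta$, then (10) applies. The two quotients $\bar f$ in (7) then differ by at most $\eta^{1/2}$, except with probability $C\sigma^{-2}\eta$; the affine perturbation contributes equally to both. If one of these coordinates is smaller than $\eta$, we let the difference of the quotients multiply that coordinate. The same applies to $\bar g$.

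Thus, outside an event of probability $Cn\sigma^{-2}\eta$,
$$|\tilde v_{t+1}-\tilde v'_{t+1}|\le C|\tilde v_t-\tilde v'_t|+C^n\eta^{1/2}\qquad\text{throughout }J.$$
At the end of $J$ the difference is less than $2^{-n^2}$. Unless $|\tilde v|\le2^{-n^2}$ at that time, the first weight is at most four times the second. By (8), both exceptional events together contribute at most $1$. Hence
$$V_{k+1}(J,u)\le1+4V_{k+1}(J,u').$$
Let $\mathcal U$ consist of the scales within $3M$ of an endpoint of one of the intervals, together with one further scale from each interval not yet exhausted. This proves the claim.

Lemma 3.4 and (9) now give
$$e^{Y(I)}\le2+\sum_{u\in\mathcal U}\prod_J\Bigl(\sigma^{-7}\sum_{|e|\le2M}\bigl(1+4V_{k+1}(J,u+e)\bigr)\Bigr).$$
Under $\mathbb P_k$ the $n^4$ factors are independent, and $\mathbb E_kV_{k+1}(J,u)=V_k(J,u)$. Therefore
$$\mathbb E_ke^{\Delta(I)}\le1+2^{4n^3}\sigma^{-8n^4}.$$
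Jensen's inequality gives $\mathbb E_k\Delta(I)\le Cn^4\log^2n$, which proves (ii). ∎

### The estimate at resolution $2^{-n}$

We now consider orbit segments on $[-n,0]$. Define $h=h(n)$ by $n_h^2\le n<n_h^{10}$. Then $\varepsilon_h\le n^{-50}$ and $\log(1/\sigma_h)=O(\log^2n)$.

Let $G$ be the set of two-sided base orbits such that, for every $n$ with $h(n)\ge k_0$,
$$\sum_{h\text{-blocks }J\subset[-n,0)}Y(J)\le\gamma n.\tag{11}$$

**Lemma 3.6.** *Almost surely, for all large $k_0$, the set $G$ has measure at least $1-\gamma$.*

*Proof.* The sum in (11) is at most $Cn/L+\sum_{k\ge k_0}\sum_I\Delta(I)$, where $I$ runs over the $(k+1)$-blocks in $[-n,0)$.

Apply the maximal ergodic theorem to the backward shift by $n_{k+1}$. By Lemma 3.5, outside a set of coefficients and base orbits of measure $n_k^{-1/4}$, the inner sum is at most $n\,n_k^{-1/4}$ for all $n$. So the expected measure of $G^c$ is at most $2L^{-1/4}$. Markov's inequality and Borel–Cantelli conclude the proof. ∎

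Put $j=C_1n$, with an integer $C_1\ge2$ chosen as follows. Suppose two orbits have base points at time $-n$ in the same dyadic square of side $2^{-j}$, and fibre points within $3\cdot2^{-j}$ of each other at some time in $[-n,0]$. Then they must stay $2^{-n}$-close until time $0$. Such a $C_1$ exists because $F$ is uniformly Lipschitz on its four pieces. For large $n$, that square also determines whether the base orbit is $h$-generic on $[-n,0)$.

Let $G_n\subset\Theta$ be the union of those squares in which (11) holds for a set of points $\theta_{-n}$ of positive measure. It depends only on the levels below $h$. Almost every orbit in $G$ has $\theta_{-n}\in G_n$ for all large $n$.

Fix a polynomial $\varphi$ on $X$ with rational coefficients. Call it *$h$-admissible* if $\varphi\le\log\omega\circ F^2$ wherever the latter is defined, for all values of the coefficients of levels at least $h$. Call an orbit *$c$-good on $[\tau,0]$* if
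$$\sum_{i=1}^m\varphi(q_{-iL})\ge-mL\log4-c\qquad\text{whenever }mL\le|\tau|.$$

**Lemma 3.7.** *Let $n$ be large and $\varphi$ be $h$-admissible. Suppose $\theta_{-n}\in G_n$ and the base orbit is $h$-generic on $[-n,0)$. For any pair of distinct points of $K$ started at a time $\tau\in[-n,0]$,*
$$\mathbb P_h\bigl((q_t)\text{ is }2\gamma n\text{-good on }[\tau,0],\ |v_0|\le2^{1-n}\bigr)\le4^{|\tau|}\,|v_\tau|^{-s}\,2^{-sn}e^{5\gamma n}.$$

*Proof.* Replace $\theta_{-n}$ by a point of the same square satisfying (11). The event then implies that the new orbit is $3\gamma n$-good and that $|v_0|\le2^{2-n}$.

Let $t_1$ be the smallest multiple of $n_h$ in $[\tau,0]$ such that all indicators in $W(t_1,0)$ equal $1$. There is $t_0\in[\tau,t_1]$ with $t_1-t_0\le n_h$ and $|v_{t_0}|\ge\delta|v_\tau|/3R$. Indeed, either $t_0=\tau$ works, or an indicator vanishes in the preceding block. By admissibility, the indicator of our event is at most
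$$C\delta^{-s}2^{-sn}|v_\tau|^{-s}4^{|\tau|}e^{3\gamma n}\sum_{t_0,t_1}\Bigl(\frac{|v_{t_0}|}{|v_{t_1}|}\Bigr)^sW(t_1,0),$$
where we sum over the at most $n^2$ possible choices. By Lemmas 3.3(i) and 3.4 and by (11), each summand has expectation at most
$$\sigma_h^{-3n_h}\sigma_h^{-8n/n_h}e^{\gamma n}=e^{\gamma n+o(n)}.\qquad∎$$

Let $k=k(n)$ be minimal with $\#\mathcal Q_j\le n_k$, and put $\ell=\ell_k$. Then $n_k\ge2^n$ and $j\le\ell\le Cn^2$.

Call $E\subset X$ *small* if it is a union of at most $2^{(2+s)n}e^{-8\gamma n}$ cubes of $\mathcal Q_n$. Let $S(E)$ be the set of points $q_{-n}\in X$ such that $\theta_{-n}\in G_n$, the $F$-orbit is $2\gamma n$-good on $[-n,0]$, and $q_0\in E$.

**Proposition 3.8.** *Almost surely, the following holds for all large $n$ for which $\varphi$ is $h$-admissible. If $E$ is small, $S\in\mathcal S_k$ and $S\subset S(E)$, then $\pi_k(S)\le n^{-2}$.*

*Proof.* Condition on the levels below $h$, assume admissibility, and fix $Q\in\mathcal Q_\ell$. Run $U_k$ from $Q$, from time $-n-\ell$ to time $-n$. Realize its digits by a base orbit whose initial point is uniform in the base square of $Q$. Then $\theta_{-n}$ is uniform on $\Theta$. Let $p_{-n}$ be the centre of the final fibre square, and continue with $F$ until time $0$.

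Write $\mathsf P$ for the law of this process, with the coefficients in (3) held fixed. It suffices to bound
$$\Xi_Q=\max_{E\text{ small}}\mathsf P\bigl(q_{-n}\in S(E)\bigr).$$

*Step 1. Concentration.* Group the coefficients of levels at least $h$ according to the site $\iota$ of level $h$ containing their own site. The groups are independent. Changing group $\iota$ changes $\Xi_Q$ by at most the probability $c_\iota$ that the base orbit visits $\iota$ during $[-n-\ell,0)$. We have $\sum c_\iota\le2(n+\ell)\le n^3$.

Call $\iota$ *heavy* if $c_\iota>n^{-20}$. There are at most $n^{23}$ heavy sites, and we condition on their groups too. Denote the resulting expectation by $\mathbb E'$. The other groups satisfy $\sum c_\iota^2\le n^{-17}$. So, by McDiarmid's inequality,
$$\Xi_Q\le\mathbb E'\Xi_Q+n^{-3}\quad\text{except with probability }e^{-2n^{11}}.\tag{12}$$

*Step 2. Regular orbits.* Put $b=\log_2(1/\varepsilon_h)$. Call a base orbit *regular* if both of the following hold.

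- On $[-n,0)$ it is $h$-generic and visits no heavy site.
- For distinct $t\in[-n,1]$ and $t'\in[-n-\ell,1]$, the words formed by the first $b-2$ digits of $x_t$ and $x_{t'}$ differ, and likewise for $z$.

Each forbidden coincidence of words has probability $4\varepsilon_h$, because every digit of the later word is fair and must repeat an earlier digit. Irregular orbits therefore have probability at most $n^{-20}$.

Let $\rho_\theta$ be the conditional law of $p_0$ given $\theta_0=\theta$, restricted to the event that the base orbit is regular, $\theta_{-n}\in G_n$, and the orbit is $2\gamma n$-good. By Cauchy–Schwarz,
$$\Xi_Q\le n^{-20}+\Bigl(2^{sn}e^{-8\gamma n}\int\sum_D\rho_\theta(D)^2\,d\theta\Bigr)^{1/2},\tag{13}$$
where $D$ runs over the dyadic squares of side $2^{-n}$ in $K$.

*Step 3. The second moment.* Take two copies $q_t,q'_t$ of the process, conditionally independent given $\theta_0$, and put $v_t=p'_t-p_t$. Let $\tau$ be the first time at which their base points agree. For $-n\le t\le0$, the probability that $\tau\le t$ is $4^{-|t|}$. So the case $\tau\le-n+1$ contributes at most $4^{1-n}$.

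Fix two regular base orbits with $\tau\ge-n+2$ and $\theta_{-n}\in G_n$. Consider a site of level $h$ visited by the first orbit at a time $t\in[\tau-2,0)$. Neither orbit visits it at another time $t'$. For the first orbit this follows from regularity. For the second, a visit to the site of $x_t$ would make $x'_{t'+2}$ share $b-2$ digits with $x_{t+2}=x'_{t+2}$, contradicting regularity. The same holds for $z$.

By symmetry, assume $x_{\tau-1}\ne x'_{\tau-1}$. The two $x$-coordinates then lie in different sites at both times $\tau-2$ and $\tau-1$. The offset at $x_{\tau-2}$ makes $v^w_{\tau-1}$ conditionally uniform on an interval of length $2\sigma_h$. The offset at $x_{\tau-1}$ does the same for $v^w_\tau$.

Independently of the latter, $v^y_\tau$ is conditionally uniform on an interval whose length is:

- $2\sigma_h$, by the offset at $z_{\tau-1}$, if $z_{\tau-1}\ne z'_{\tau-1}$;
- $2\sigma_h|v^w_{\tau-1}|$, by the slope at $z_{\tau-1}$, if $z_{\tau-1}=z'_{\tau-1}$.

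Since $|v|^{-s}\le|v^y|^{-s/2}|v^w|^{-s/2}$ and $s/2<1$, we obtain $\mathbb E'|v_\tau|^{-s}\le\sigma_h^{-4}$.

The groups used from time $\tau$ onward are not heavy and have not been used earlier. So Lemma 3.7 applies, conditionally on the pair at time $\tau$. Its factor $4^{|\tau|}$ cancels the probability of the merging time. Summing over $\tau$ gives
$$\mathbb E'\int\sum_D\rho_\theta(D)^2\,d\theta\le4^{1-n}+n\sigma_h^{-4}2^{-sn}e^{5\gamma n}\le2^{-sn}e^{6\gamma n}.$$
By (13), $\mathbb E'\Xi_Q\le n^{-20}+e^{-\gamma n}$. There are at most $2^{Cn^2}$ cubes $Q$, so (12) and Borel–Cantelli finish the proof. ∎

### The upper bound and the main theorem

**Proposition 3.9.** *For all $f,g\in C^1_b$ and every ergodic physical measure $\mu$, we have $\overline d(\mu,q)\le D_L$ almost everywhere.*

*Proof.* Assume $D_L<4$. For $c>0$ put $d_c=c^{-1}\sum_i(\chi_i+c)^+$. With $j$ as in Definition 2.2, we have $d_c=D_L$ for $c=|\chi_{j+1}|$. If that exponent is $-\infty$, then $d_c\to D_L$ as $c\to\infty$. So it suffices to prove $\overline d\le d_c$. Constants in this proof may depend on $c$.

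Fix $\epsilon>0$. For large $N$, Oseledets' theorem gives a compact set $\Gamma$ with $\mu(\Gamma)>1-\epsilon^2$, near which $F^N$ is $C^1$, and on which the singular values of $DF^N$ satisfy
$$\prod_i\max(1,e^{cN}s_i)\le e^{cN(d_c+\epsilon)}.$$
Hence there is $\rho_0>0$ with the following property. The image of a ball of radius $\rho\le\rho_0$ meeting $\Gamma$ is covered by $Ce^{cN(d_c+\epsilon)}$ balls of radius $\rho e^{-cN}$. For any other ball, $e^{CN}$ such balls suffice, since $F^N$ is $C^N$-Lipschitz on each of its $4^N$ pieces.

Apply the maximal ergodic theorem in the natural extension. On a set of measure at least $1-\epsilon$, for every $m$, at most $\epsilon m$ of the points $q_{-N},\dots,q_{-mN}$ lie outside $\Gamma$. Summing over the patterns of visits, the corresponding points $q_0$ are covered by a constant times
$$2^mC^me^{cNm(d_c+\epsilon)}e^{CN\epsilon m}$$
balls of radius $\rho_0e^{-cNm}$. Their closure thus has upper box-counting dimension at most $d_c+C\epsilon+C/N$. Let $N\to\infty$ and $\epsilon\to0$. ∎

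*Proof of Theorem 1.1.* Fix coefficients for which Proposition 3.2, Lemma 3.6 and Proposition 3.8 hold, for all rational $s\in(0,2)\setminus\{1\}$, all large $k_0$ and all $\varphi$. These have full probability.

Let $\mu$ be an ergodic physical measure whose basin meets $X$ in positive measure. By Lemma 3.1 and Proposition 3.9, it suffices to show $\underline d\ge2+s$ for each such $s<D_L-2$. Take $k_0$ large.

*Choice of $\varphi$.* The function $\log\omega\circ F^2$ is bounded and at least $\log\kappa$. Away from finitely many $\mu$-null hyperplanes, it is jointly continuous in the point and the coefficients. Cut it down continuously to $\log\kappa$ near these hyperplanes, subtract $1/2L$, and approximate uniformly by a rational polynomial. We obtain $\varphi$ that is $h$-admissible for all large $h$ and satisfies
$$\int(\log\omega\circ F^2-\varphi)\,d\mu\le1/L.$$
Submultiplicativity gives $\omega\circ F^2\ge C^{-1}\phi^s(D\Phi^L)$. The ergodic theorems in the natural extension therefore give, almost everywhere,
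$$\liminf_{m\to\infty}\frac1m\sum_{i=1}^m\varphi(q_{-iL})\ge L\chi(s)-C-1>-L\log4.$$
The last inequality holds for large $L$ by Lemma 3.1. So almost every orbit is $\gamma n$-good on $[-n,0]$ for all large $n$.

*The lower bound.* Put
$$E_n=\bigl\{q\in X:\ \mu(B(q,2^{-n}))\ge2^{-(2+s)n}e^{9\gamma n}\bigr\}.$$
For large $n$, the closed $2^{-n}$-neighbourhood of $E_n$ in $X$ lies in a small set $E$. Let $S_n^0$ consist of the points $q_{-n}\in X$ such that $\theta_{-n}\in G_n$, the orbit is $\gamma n$-good on $[-n,0]$, and $q_0\in E_n$.

Take the cubes of $\mathcal Q_j$ meeting $S_n^0$, together with their neighbours over the same base square, and let $S_n\in\mathcal S_k$ be their union. Then $\mu(S_n^0\setminus\mathring S_n)=0$, and $S_n\subset S(E)$ by the choice of $j$. Propositions 3.2 and 3.8 give
$$\mu(S_n^0)\le C_\mu\bigl(n^{-2}+2^{-n/4}\bigr).$$
By invariance and Borel–Cantelli, almost every orbit whose base orbit lies in $G$ has $q_0\notin E_n$ for all large $n$. Thus
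$$\underline d\ge2+s-9\gamma/\log2$$
on a set of measure at least $1-\gamma$. Letting $k_0\to\infty$ proves $\underline d\ge2+s$ almost everywhere.

*Prevalence.* Let $\mathcal E\subset C^1_b\times C^1_b$ be the set of pairs for which the conclusion fails. We check that it is Borel.

The iterates of $F$ and their derivatives are jointly measurable in $(f,g)$ and $q$. Hence so is the limit $\mu_{f,g,q}$ of the empirical measures, on the measurable set where it exists. Invariance, ergodicity, Lyapunov exponents and pointwise dimensions are all expressed by countably many measurable operations.

A map has at most countably many physical measures. So $(f,g)\in\mathcal E$ exactly when, for a set of pairs $(q,q')$ of positive Lebesgue measure, $\mu_{f,g,q}=\mu_{f,g,q'}$ is an ergodic measure violating the conclusion. By Fubini's theorem, $\mathcal E$ is Borel.

We have shown that the law of the perturbation in (3) gives measure zero to every translate of $\mathcal E$. This law is compactly supported in each $C^r_b\times C^r_b$, so the exceptional set is shy in each of these spaces. ∎

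*Proof of Corollary 1.2.* Choose $t$ with $\|\partial_wf\|_\infty<t(1-\alpha)$ and $t\|\partial_yg\|_\infty<1-\beta$. The fibre maps are uniform contractions for the norm $\max(|y|/t,|w|)$.

Iterating from the remote past defines an invariant graph over the two-sided base orbits. The image of their Bernoulli measure is an ergodic invariant measure. Almost every fibre contains a point of its basin, and all orbits in one fibre are asymptotic. So the basin has full Lebesgue measure. Now apply Theorem 1.1. ∎

## 4 Discussion

The robust inequality $D_1<D_L$ found in [GH] lives in the shy subspace $f=0$. Theorem 1.1 shows that it disappears under prevalent feedback. The feedback enters in Lemma 3.3 and in Step 3 of Proposition 3.8, where both coupling functions are needed to move a difference vector in both fibre directions.

The proof does not distinguish between positive, zero and negative fibre exponents. It never constructs stable manifolds or uses an entropy formula. Physicality enters the lower bound through Proposition 3.2, which holds for all test sets at a given resolution simultaneously. This allows us to choose the test set after the coupling and the measure are known.

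We do not prove that physical measures exist outside the region of Corollary 1.2. Our transverse measure is infinite dimensional and built from bump functions, so we obtain neither a finite dimensional probe of the kind used in [GH] nor a result for analytic couplings. Finally, the expanding base supplies the independence in every step, and the argument does not settle the Kaplan–Yorke conjecture for general maps.
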